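```latex
\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{array}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\defi}[1]{\textit{#1}}

\title{Bounds for the average kissing number by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C17}


\begin{document}

\begin{abstract}
  The average kissing number of~$\R^n$ measures how many neighbors a
  ball can have, on average, in a finite packing of balls of arbitrary
  radii. Dostert, Kolpakov, and Oliveira bounded it in dimensions~$3$,
  \dots,~$9$ by solving semidefinite programs and verifying the
  solutions by computer. We prove all seven of their bounds, each with
  a smaller constant, by arguments that can be checked with a pocket
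  calculator. Three explicit polynomials settle dimensions~$4$,
  \dots,~$9$, and Euler's formula settles dimension~$3$.
\end{abstract}

\maketitle


\section{Introduction}

Let~$\Pcal$ be a \defi{packing} in~$\R^n$: finitely many closed balls,
of any radii, no two of which share an interior point. Joining every
two tangent balls by an edge gives the \defi{contact
  graph}~$(\Pcal, E)$. The \defi{average kissing number}~$\kappa_n$ is
the supremum of~$2|E| / |\Pcal|$ over all nonempty packings in~$\R^n$.

Large pieces of a lattice packing show that~$\kappa_n$ is at least the
kissing number of the lattice (see Conway and
Sloane~\cite[Table~1.2]{ConwayS1988}). In dimension~$3$ one can do
better with unequal balls; Eppstein, Kuperberg, and
Ziegler~\cite{EppsteinKZ2003} reach~$12.612$.

In the other direction, charging every edge to the smaller of its two
balls bounds~$\kappa_n$ by twice the kissing number of~$\R^n$.
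Kuperberg and Schramm~\cite{KuperbergS1994} instead divided each edge
between its two balls according to the areas of certain spherical
caps, and obtained~$\kappa_3 \leq 8 + 4\sqrt{3}$.
Glazyrin~\cite{Glazyrin2017} lowered this to~$13.92$ and carried the
method over to higher dimensions. Dostert, Kolpakov, and
Oliveira~\cite{DostertKO2020} then estimated the total area of the
caps by semidefinite programming; their main result is the list of
seven bounds in the third column of Table~\ref{tab:bounds}. Recently
Bockhaus and Glazyrin~\cite{BockhausG2026} replaced the area by a
general weight function, which is optimized as part of the
semidefinite program. They get the best bounds known to us, including
the exact values of~$\kappa_8$ and~$\kappa_{24}$.

Both existing proofs of the seven bounds thus rest on solutions of
semidefinite programs. In~\cite{DostertKO2020} these are families of
matrices produced by a solver and certified by interval arithmetic or
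exact rounding. Our aim is a proof that can be printed in full.

\begin{theorem}
  \label{thm:main}
  We have $\kappa_3 \leq 13.6$, $\kappa_4 \leq 27.4$,
  $\kappa_5 \leq 62.5$, $\kappa_6 \leq 108.4$, $\kappa_7 \leq 170.8$,
  $\kappa_8 \leq 273.3$, and $\kappa_9 \leq 460.6$.
\end{theorem}

This implies every bound of Dostert, Kolpakov, and Oliveira, though
not the sharper ones of Bockhaus and Glazyrin. No matrix has to be
tested for positive semidefiniteness, and the only irrational numbers
to evaluate, apart from~$\pi$, are five square roots and eleven areas
of regular spherical polygons.

\begin{table}[tbp]
  \begin{center}
    \begin{tabular}{ccccc}
      \textsl{Dimension}&\textsl{Lower bound}
      &\textsl{Bound of}~\cite{DostertKO2020}
      &\textsl{Theorem~\ref{thm:main}}
      &\textsl{Bound of}~\cite{BockhausG2026}\\[3pt]
      \hline\noalign{\vskip3pt}
      3 & 12.612 &  13.606 &  13.6 &  13.327\\
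      4 & 24     &  27.439 &  27.4 &  25.786\\
      5 & 40     &  64.022 &  62.5 &  46.660\\
      6 & 72     & 121.105 & 108.4 &  82.646\\
      7 & 126    & 223.144 & 170.8 & 140.384\\
      8 & 240    & 408.386 & 273.3 & 240\\
      9 & 272    & 722.629 & 460.6 & 380.244\\[3pt]
      \hline
    \end{tabular}
  \end{center}
  \bigskip

  \caption{Bounds for~$\kappa_n$. The last three columns are upper
    bounds; the lower bounds are taken
    from~\cite{ConwayS1988,EppsteinKZ2003}.}
  \label{tab:bounds}
\end{table}

In~\S\ref{sec:counting} we recall how a weight function
bounds~$\kappa_n$. In~\S\ref{sec:polynomial} we merge the radii of two
balls into a single variable by the Cauchy--Schwarz inequality; the
semidefinite constraints then become signs of coefficients, and
dimensions~$4$, \dots,~$9$ follow. Dimension~$3$ is treated
in~\S\ref{sec:euler}.


\subsection{Notation and preliminaries}

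We write~$x \cdot x'$ for the inner product and~$S^{n-1}$ for the unit
sphere of~$\R^n$. Distances on the sphere and radii of caps are
angles.

Fix~$n \geq 3$, and let~$P_0 = 1$, $P_1$, \dots\ be the monic
Gegenbauer polynomials, which are orthogonal on~$[-1, 1]$ with respect
to~$(1 - t^2)^{(n-3)/2}\, dt$. Schoenberg~\cite{Schoenberg1942} showed
that
\begin{equation}
  \label{eq:schoenberg}
  \sum_{i,j} v_i v_j P_k(x_i \cdot x_j) \geq 0
\end{equation}
for every~$k$ and any finitely many points~$x_i \in S^{n-1}$ and real
numbers~$v_i$.

Let~$c_k(h)$ be the coefficient of~$P_k$ in the expansion of a
polynomial~$h$. For $h = h_0 + h_1 t + \cdots + h_6 t^6$ the standard
expansion of the powers of~$t$ reads
\begin{equation}
  \label{eq:coefficients}
  \begin{gathered}
    c_0 = h_0 + \frac{h_2}{n} + \frac{3h_4}{n(n+2)}
    + \frac{15h_6}{n(n+2)(n+4)},\\
    c_1 = h_1 + \frac{3h_3}{n+2} + \frac{15h_5}{(n+2)(n+4)},\\
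    c_2 = h_2 + \frac{6h_4}{n+4} + \frac{45h_6}{(n+4)(n+6)},\\
    c_3 = h_3 + \frac{10h_5}{n+6},\qquad
    c_4 = h_4 + \frac{15h_6}{n+8},\qquad c_5 = h_5,\qquad c_6 = h_6.
  \end{gathered}
\end{equation}


\section{The counting argument of Kuperberg and Schramm}
\label{sec:counting}

Suppose a ball of radius~$r$ touches a ball~$X$ of radius~$R$. Its
\defi{size} as seen from~$X$ is~$s = r / (R + r)$; the size of~$X$ as
seen from the other ball is then~$1 - s$. If two neighbors of~$X$ have
radii~$r$, $r'$ and lie in directions~$x$, $x' \in S^{n-1}$ from the
center of~$X$, then
\[
  (r + r')^2 \leq (r - r')^2 + 2 (R + r)(R + r')(1 - x \cdot x'),
\]
because the right-hand side is the squared distance between their
centers. In terms of sizes, $x \cdot x' \leq 1 - 2ss'$.

Accordingly, a \defi{configuration} is a finite family of
pairs~$(x_i, s_i) \in S^{n-1} \times (0, 1)$ such that
\begin{equation}
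  \label{eq:configuration}
  x_i \cdot x_j \leq 1 - 2 s_i s_j\qquad\text{for~$i \neq j$.}
\end{equation}
A real function~$w$ is a \defi{weight} on an
interval~$I \subseteq (0, 1)$ if~$\sum_i w(s_i) \leq 1$ for every
configuration with all sizes in~$I$.

The next lemma is the double counting of Kuperberg and
Schramm~\cite{KuperbergS1994}. Its formulation for general weights,
truncated at both ends, is due to Bockhaus and
Glazyrin~\cite[\S4]{BockhausG2026}.

\begin{lemma}
  \label{lem:counting}
  Let~$0 < a < 1/2$ and~$m > 0$, and let~$w$ be a weight
  on~$[a, 1-a]$. If $w(1 - a) \geq m$ and $w(s) + w(1 - s) \geq m$ for
  all~$s \in [a, 1-a]$, then~$\kappa_n \leq 2/m$.
\end{lemma}

\begin{proof}
Set~$w(s) = 0$ for~$s < a$ and~$w(s) = w(1-a)$ for~$s > 1-a$.
Deleting pairs and decreasing sizes
preserves~\eqref{eq:configuration}, so~$w$ is now a weight
on~$(0, 1)$, and $w(s) + w(1-s) \geq m$ on the whole interval. Given a
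packing, add up~$w(s)$ over all balls and the sizes~$s$ of all their
neighbors. Each ball contributes at most~$1$ and each edge at
least~$m$, so~$m|E| \leq |\Pcal|$.
\end{proof}


\section{Weights from a single polynomial}
\label{sec:polynomial}

We use the method of Delsarte, Goethals, and
Seidel~\cite{DelsarteGS1977}, which de Laat, Oliveira, and
Vallentin~\cite{LaatOV2014} extended to caps of several radii. All we
need from it is~\eqref{eq:schoenberg} and the following observation.

\begin{lemma}
  \label{lem:matrix}
  Let~$M$ be a symmetric matrix with no positive entry off the
  diagonal and let~$b_i > 0$. If
  $\sum_{i,j} v_i v_j M_{ij} \geq (\sum_i b_i v_i)^2$ for every
  nonnegative vector~$v$, then $\sum_i b_i^2 / M_{ii} \leq 1$.
\end{lemma}

\begin{proof}
Coordinate vectors give~$M_{ii} \geq b_i^2 > 0$.
Put~$W = \sum_i b_i^2 / M_{ii}$ and~$v_i = b_i / M_{ii}$. Then
$W^2 \leq \sum_{i,j} v_i v_j M_{ij} \leq \sum_i v_i^2 M_{ii} = W$.
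\end{proof}

This is also the mechanism behind the density bound of Dostert,
Kolpakov, and Oliveira~\cite[Theorem~3.1]{DostertKO2020}. In their
notation, take~$M_{ij} = f(x_i \cdot x_j, u_i, u_j)$
and~$b_i = a(u_i)$, omitting indices with~$b_i = 0$. Their hypotheses
make the off-diagonal entries nonpositive and, by the Schur product
theorem, $(M_{ij} - b_i b_j)$ positive semidefinite. So the covered
area is at most~$\sum_i b_i^2 \leq \max_u f(1, u, u)$. The hard part
is to produce~$f$, and this is what the next theorem simplifies.

\begin{theorem}
  \label{thm:weight}
  Let~$\sigma < 1$ and~$y_0 \geq 0$. Let~$G(t, y)$ be a polynomial
  that is nonnegative for~$t \in [-1, 1]$ and~$y \geq 0$, and expand
  \[
    f(t, y) = (t - \sigma + y)\, G(t, y) = \sum_k f_k(y) P_k(t).
  \]
  Suppose that
  \begin{enumerate}
  \item[(i)] for~$k \geq 1$, the polynomial~$f_k$ has no negative
    coefficient, and
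  \item[(ii)] for~$y > y_0$, we have~$f_0(y) > 0$ and~$\log f_0(y)$ is
    a concave function of~$\log y$.
  \end{enumerate}
  For~$s \in (0,1)$ write~$y = 2s^2 - (1 - \sigma)$, and
  set~$w(s) = f_0(y) / f(1, y)$ if~$y > y_0$ and~$w(s) = 0$
  otherwise. Then~$w$ is a weight on~$(0, 1)$.
\end{theorem}

\begin{proof}
Take a configuration~$(x_i, s_i)$, $i = 1$, \dots,~$N$. We may assume
that every $y_i = 2s_i^2 - (1 - \sigma)$ exceeds~$y_0$. By the
Cauchy--Schwarz inequality,
\[
  2 s_i s_j = \sqrt{(y_i + 1 - \sigma)(y_j + 1 - \sigma)}
  \geq \sqrt{y_i y_j} + 1 - \sigma.
\]
So~\eqref{eq:configuration} gives
$x_i \cdot x_j - \sigma + \sqrt{y_i y_j} \leq 0$ for~$i \neq j$, and
the matrix $M_{ij} = f(x_i \cdot x_j, \sqrt{y_i y_j})$ is nonpositive
off the diagonal.

Let~$v$ be a nonnegative vector. A term~$y^l P_k(t)$ of~$f$
with~$k \geq 1$ makes a nonnegative contribution
to~$\sum_{i,j} v_i v_j M_{ij}$, by~(i) and by~\eqref{eq:schoenberg}
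for the numbers~$v_i y_i^{l/2}$. Dropping these terms and using~(ii),
we get
\[
  \sum_{i,j} v_i v_j M_{ij}
  \geq \sum_{i,j} v_i v_j f_0(\sqrt{y_i y_j})
  \geq \Bigl(\sum_i v_i \sqrt{f_0(y_i)}\Bigr)^2.
\]
Now apply Lemma~\ref{lem:matrix} with~$b_i = \sqrt{f_0(y_i)}$.
\end{proof}


\subsection{Dimensions 5 to 9}

Here~$G$ need not depend on~$y$. We take
\begin{align*}
  G &= (t + \tfrac12)^4
      = t^4 + 2t^3 + \tfrac32 t^2 + \tfrac12 t + \tfrac1{16}
  &&\text{for~$n = 5$,}\\
  G &= t^2 (t + \tfrac12)^2 (t + 1)
      = t^5 + 2t^4 + \tfrac54 t^3 + \tfrac14 t^2
  &&\text{for~$n = 6$, \dots,~$9$.}
\end{align*}
The second choice, multiplied by~$t - 1/2$, is the polynomial with
which Levenshtein~\cite{Levenshtein1979} and Odlyzko and
Sloane~\cite{OdlyzkoS1979} found the kissing number of~$\R^8$. Put
\[
  \sigma = \frac{c_0(tG)}{c_0(G)},\qquad
  a = \sqrt{\frac{1 - \sigma}{2}},\qquad
  K = \frac{G(1)}{c_0(G)},\qquad\text{and}\qquad h = (t - \sigma) G.
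\]
Table~\ref{tab:high} lists the values given
by~\eqref{eq:coefficients}. In every case~$0 < a < 1/2$.

We have~$f_k(y) = c_k(h) + c_k(G) y$. The numbers~$c_k(G)$, $c_5(h)$,
and~$c_6(h)$ are nonnegative by inspection
of~\eqref{eq:coefficients}, and the table shows that so are~$c_1(h)$,
\dots,~$c_4(h)$. This is~(i). Our choice of~$\sigma$
makes~$f_0(y) = c_0(G) y$, so~(ii) holds with~$y_0 = 0$.
Theorem~\ref{thm:weight} therefore gives the weight
\[
  w(s) = \frac{1}{K}\Bigl(1 - \frac{a^2}{s^2}\Bigr)
  \qquad\text{on~$[a, 1-a]$.}
\]
It is concave and vanishes at~$a$, so~$w(s) + w(1-s) \geq w(1-a)$. By
Lemma~\ref{lem:counting},
\begin{equation}
  \label{eq:high}
  \kappa_n \leq \frac{2}{w(1-a)} = \frac{2K(1-a)^2}{1 - 2a},
\end{equation}
which proves Theorem~\ref{thm:main} for~$n = 5$, \dots,~$9$.

\begin{table}[tbp]
  \begin{center}
    \small
    \begin{tabular}{ccccccccc}
      $n$&$\sigma$&$a^2$&$K$&$c_1(h)$&$c_2(h)$&$c_3(h)$&$c_4(h)$
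      &\eqref{eq:high}\\[3pt]
      \hline\noalign{\vskip3pt}
      5&$152/251$&$99/502$&$2835/251$&0.12&0.52&1.20&1.39& 62.43\\
      6&$21/32$  &$11/64$ &$27$      &0.04&0.17&0.55&1.01&108.33\\
      7&$75/121$ &$23/121$&$378/11$  &0.03&0.17&0.54&1.01&170.76\\
      8&$10/17$  &$7/34$  &$720/17$  &0.03&0.16&0.52&1.01&273.21\\
      9&$51/91$  &$20/91$ &$1782/35$ &0.03&0.15&0.51&1.01&460.56\\[3pt]
      \hline
    \end{tabular}
  \end{center}
  \bigskip

  \caption{Data for dimensions~$5$, \dots,~$9$. Fractions are exact;
    decimals are within~$0.01$ of the true values.}
  \label{tab:high}
\end{table}


\subsection{Dimension 4}
\label{sec:four}

For~$n = 4$ there is less room, and we let~$G$ vary with~$y$ so as to
make the weight nearly linear. We keep Levenshtein's shape, $t + 1$
times a square. Take~$\sigma = 5/6$, write~$Y = 6y$, and
let~$G = 12 (t+1) Q^2$, so that
\[
  f = (6t - 5 + Y)(2t + 2)\, Q^2,\qquad\text{where}\quad
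  Q = 120 t^2 + 26 t - 24 + (80 t + 42) Y.
\]
In this dimension~$U_k = 2^k P_k$ is the Chebyshev polynomial of the
second kind. The coefficient of~$Y^l U_k$ in~$f$ is as follows (see
Appendix~\ref{ap:expansion}):
\begin{equation}
  \label{eq:array}
  \begin{array}{c|rrrrrrr}
       &  U_0&  U_1&  U_2&  U_3&  U_4& U_5& U_6\\\hline
    1  &-2512& 1130& 2015& 2017& 1467&3240&2700\\
    Y  & 6990&  822& 1338& 9765&15660&8100&   0\\
    Y^2&-8328& 4572&20544&20040& 7200&   0&   0\\
    Y^3&10088&11684& 6560& 1600&    0&   0&   0
  \end{array}
\end{equation}
Negative entries occur only in the first column, so~(i) holds. That
column says that~$f_0 = 2g(Y)$, where
\[
  g(Y) = 5044 Y^3 - 4164 Y^2 + 3495 Y - 1256.
\]
The derivative of~$g$ has negative discriminant and~$g(0.47) < 0$,
so~$g$ is increasing and its only real zero~$Y_0$ exceeds~$0.47$.
Condition~(ii) holds with~$y_0 = Y_0/6$, as one sees by completing a
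square (Appendix~\ref{ap:concavity}).

A size~$s$ corresponds to~$Y = 12 s^2 - 1$,
and~$f(1, y) = 4 \cdot 122^2 (Y + 1)^3$. Hence~$f_0(y) / f(1, y)$
equals
\[
  w(s) = \frac{5044 - 6432\xi + 2995\xi^2 - 517\xi^3}{29768},
  \qquad\text{where~$\xi = \frac{1}{4s^2}$.}
\]
This function agrees with the weight of Theorem~\ref{thm:weight}
for~$Y > Y_0$ and is nonpositive elsewhere, so it is a weight too. In
Appendix~\ref{ap:sum} we check that
\begin{equation}
  \label{eq:sum-four}
  w(s) + w(1 - s) \geq \frac{2173}{29768}
  \qquad\text{for~$s \in [0.35, 0.65]$.}
\end{equation}
The size~$0.35$ corresponds to~$Y = 0.47$, so~$w(0.35) < 0$, and
thus~$w(0.65)$ alone exceeds the right-hand side.
Lemma~\ref{lem:counting} gives~$\kappa_4 \leq 59536 / 2173 < 27.4$.


\section{A weight from Euler's formula}
\label{sec:euler}

Now let~$n = 3$. We turn a configuration into a packing of caps and
enclose each cap in a polygon. The polygons have fewer than six sides
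on average, which forces them to be noticeably larger than the
caps. This way of bounding circle packings, and with it the next two
lemmas, goes back to Fejes Tóth~\cite{FejesToth1964}.

For~$0 < c < 1$ and an integer~$k \geq 3$ put
\[
  \Delta_k(c) = 2\pi - 2k \arcsin\Bigl(c \sin\frac{\pi}{k}\Bigr)
  \qquad\text{and}\qquad
  \Delta(c) = \min_{k \geq 3}\Bigl(\Delta_k(c) + \frac{k - 6}{25}\Bigr).
\]
Each~$\Delta_k$ is decreasing and concave, and hence so is~$\Delta$;
in particular~$\Delta$ is continuous.

\begin{lemma}
  \label{lem:polygon}
  A convex spherical $k$-gon that contains a cap of
  radius~$\alpha \in (0, \pi/2)$ has area at
  least~$\Delta_k(\cos\alpha)$. Moreover, $\Delta_k(\cos\alpha)$ is a
  convex function of~$k$.
\end{lemma}

\begin{proof}
Write~$c = \cos\alpha$. Suppose that the ray from the center of the
cap in direction~$\phi$ leaves the polygon at distance~$R(\phi)$; the
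area is then~$\int_0^{2\pi} (1 - \cos R)\, d\phi$. The ray leaves
through a side whose great circle is at some
distance~$d \in [\alpha, \pi/2]$ from the center.
If~$\psi(\phi) \in [0, \pi]$ is the angle between the ray and a fixed
shortest arc to that great circle, then~$\cot R = \cot d \cos\psi$. It
follows that~$1 - \cos R \geq \gamma(\psi)$, where
\[
  \gamma(\psi) = 1 - \frac{c\cos\psi}{\sqrt{1 - c^2 \sin^2\psi}}
  \quad\text{for~$\psi \leq \pi/2$}\qquad\text{and}\qquad
  \gamma(\psi) = 1\quad\text{for~$\psi \geq \pi/2$.}
\]
The function~$\gamma$ is nondecreasing. Since there are~$k$ sides, the
set of directions with~$\psi \leq \tau$ has measure at most~$2k\tau$,
so the increasing rearrangement of~$\psi$ is at least~$\phi / (2k)$.
The area is therefore at least
\[
  \int_0^{2\pi} \gamma\Bigl(\frac{\phi}{2k}\Bigr)\, d\phi
  = 2k \int_0^{\pi/k} \gamma(\psi)\, d\psi = \Delta_k(c).
\]
The middle expression has the form~$2k\,\Gamma(\pi/k)$ with~$\Gamma$
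convex, so it is convex in~$k$.
\end{proof}

\begin{lemma}
  \label{lem:euler}
  If~$N \geq 4$ caps of radii~$\alpha_i \in (0, \pi/2)$ in~$S^2$ have
  disjoint interiors, then
  $\sum_i \Delta(\cos\alp_i) \leq 4\pi - 12/25$.
\end{lemma}

\begin{proof}
Let~$x_i$ be the centers and put~$p_i = x_i / \cos\alpha_i$. By
continuity we may shrink the caps and move them slightly, so we can
assume that the convex hull of the~$p_i$ is three-dimensional. A
point~$z$ of the $i$th cap satisfies
$z \cdot p_i \geq 1 \geq z \cdot p_j$ for~$j \neq i$. Thus~$p_i$ is a
vertex of the hull, and its normal cone contains the $i$th cap.

The normal cones divide~$S^2$ into convex polygons, and the
number~$k_i$ of sides of the $i$th polygon is the degree of the
vertex~$p_i$. Euler's formula gives~$\sum_i (k_i - 6) \leq -12$, so by
Lemma~\ref{lem:polygon}
\[
  \sum_i \Delta(\cos\alpha_i)
  \leq \sum_i \Delta_{k_i}(\cos\alpha_i) + \sum_i \frac{k_i - 6}{25}
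  \leq 4\pi - \frac{12}{25}.\qedhere
\]
\end{proof}

It remains to choose the caps. We start, as Kuperberg and Schramm do,
with those that the neighbors of a unit ball cut out of a concentric
sphere, here of radius~$9/5$. Then we enlarge the caps of small balls,
following an idea of Glazyrin~\cite[\S4]{Glazyrin2017}. Discarding
sizes above~$5/7$ lets us enlarge them further than he can. Write
\[
  L(s) = \min\Bigl\{\frac{53 - 28s}{45},\
  \frac{17}{15} - \frac{32s}{63}\Bigr\}
  \qquad\text{for~$s \in [2/7, 5/7]$.}
\]
The two lines cross at~$s = 7/18$, and~$11/15 \leq L(s) < 1$.

\begin{lemma}
  \label{lem:caps}
  For a configuration with all sizes in~$[2/7, 5/7]$, the caps with
  centers~$x_i$ and radii~$\arccos L(s_i)$ have disjoint interiors.
\end{lemma}

\begin{proof}
All sizes below lie in~$[2/7, 5/7]$. By~\eqref{eq:configuration}, two
points with sizes~$s$ and~$s'$ are at distance at
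least~$\theta(s, s') = \arccos(1 - 2ss')$.

Put~$A = 53/45$ and~$B = 28/45$, so that~$A^2 - B^2 = 1$, and
let~$\beta(s) = \arccos(A - Bs)$. With~$c = A - Bs$ and~$c' = A - Bs'$
we have
\[
  \begin{gathered}
    cc' - 1 + 2ss' = ss' + (As - B)(As' - B) \geq 0,\\
    (cc' - 1 + 2ss')^2 - (1 - c^2)(1 - c'^2)
    = \bigl(B(s + s') - 2Ass'\bigr)^2,
  \end{gathered}
\]
where the inequality holds because~$|As - B| \leq s$. Hence
$\cos(\beta(s) + \beta(s')) \geq 1 - 2ss'$, that is,
\begin{equation}
  \label{eq:beta}
  \beta(s) + \beta(s') \leq \theta(s, s').
\end{equation}
Equality holds if~$1/s + 1/s' = 2A/B$, in particular for the
sizes~$s_- = 70/167$ and~$s_+ = 5/7$.

Set~$\alpha(s) = \beta(s)$ for~$s \geq s_-$
and~$\alpha(s) = \theta(s, s_+) - \beta(s_+)$ for~$s \leq s_-$. The
two definitions agree at~$s_-$, and~$\alpha \geq \beta$
by~\eqref{eq:beta}. The derivative
\[
  \frac{\partial\theta}{\partial s} = \sqrt{\frac{s'}{s(1 - ss')}}
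\]
increases with~$s'$, so
$\theta(s, s') - \alpha(s) - \alpha(s')$ does not increase when a size
below~$s_-$ is raised to~$s_-$. Once both sizes are at least~$s_-$,
this difference is nonnegative by~\eqref{eq:beta}. So it is always
nonnegative, and the caps of radii~$\alpha(s_i)$ have disjoint
interiors.

We finish by showing that~$\cos\alpha(s) \leq L(s)$.
For~$s \geq s_- > 7/18$ the two sides are equal. For~$s \leq s_-$ we
have~$\cos\alpha(s) \leq A - Bs$ since~$\alpha \geq \beta$. Moreover,
with~$q = 5s/7$, the value~$\cos\beta(s_+) = 11/15$ and the
arithmetic-geometric mean inequality give
\[
  \begin{split}
    15\cos\alpha(s) &= 11(1 - 2q) + 2\sqrt{104\, q(1 - q)}\\
    &\leq 11(1 - 2q) + \frac{52}{3} q + 6(1 - q)
    = 15\Bigl(\frac{17}{15} - \frac{32s}{63}\Bigr).\qedhere
  \end{split}
\]
\end{proof}

\begin{table}[tbp]
  \begin{center}
    \begin{tabular}{ccccccc}
      $s$&$L(s)$&$k=3$&$k=4$&$k=5$&$k=6$&$k=7$\\[3pt]
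      \hline\noalign{\vskip3pt}
      $2/7$  &$2179/2205$&\textbf{0.0005}&0.0138&&&\\
      $7/18$ &$379/405$  &0.4939&\textbf{0.4184}&0.4189&&\\
      $11/18$&$323/405$  &&&1.3641&\textbf{1.3611}&1.3764\\
      $5/7$  &$11/15$    &&&1.7867&\textbf{1.7781}&1.7898\\[3pt]
      \hline
    \end{tabular}
  \end{center}
  \bigskip

  \caption{Values of~$\Delta_k(L(s)) + (k-6)/25$, to
    within~$10^{-4}$. By convexity in~$k$, the bold entry of each row
    is the minimum~$\Delta(L(s))$.}
  \label{tab:three}
\end{table}

Let~$u(s) = \Delta(L(s))$; four values of~$u$ appear in
Table~\ref{tab:three}. We claim that $u / (4\pi - 12/25)$ is a weight
on~$[2/7, 5/7]$. For configurations of at least four points this
follows from Lemmas~\ref{lem:euler} and~\ref{lem:caps}, and for
smaller ones from~$u \leq u(5/7) < 2$.

Since~$\Delta$ is concave and~$L$ is affine on either side of~$7/18$,
the function $u(s) + u(1-s)$ is concave on each of~$[2/7, 7/18]$,
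$[7/18, 11/18]$, and~$[11/18, 5/7]$. Its minimum is therefore
$u(2/7) + u(5/7)$ or $u(7/18) + u(11/18)$. By the table, both of these
sums, and~$u(5/7)$ itself, are at least~$1.778$.
Lemma~\ref{lem:counting} gives
\[
  \kappa_3 \leq \frac{2(4\pi - 12/25)}{1.778} < 13.6,
\]
and the proof of Theorem~\ref{thm:main} is complete.


\appendix

\section{The arithmetic for dimension 4}

We carry out the three computations quoted in~\S\ref{sec:four}.

\subsection{Expanding the polynomial}
\label{ap:expansion}

Represent~$\sum_k e_k U_k$ by the list~$(e_0, e_1, \ldots)$. Recall
that~$U_1 = 2t$, $U_2 = 4t^2 - 1$, and~$2t U_k = U_{k-1} + U_{k+1}$.
So multiplication by~$2t$ replaces~$e_k$ by~$e_{k-1} + e_{k+1}$,
where~$e_{-1} = 0$. From~$Q = (6, 13, 30) + (42, 40) Y$ we get
\[
  \begin{split}
    Q^2 ={}& (1105, 936, 1429, 780, 900)\\
    &+ (1544, 3972, 3560, 2400) Y + (3364, 3360, 1600) Y^2,\\
    (2t + 2) Q^2 ={}& (3146, 4406, 4574, 3889, 2580, 900)\\
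    &+ (7060, 13048, 13492, 8360, 2400) Y\\
    &+ (10088, 11684, 6560, 1600) Y^2.
  \end{split}
\]
Multiplying by~$6t - 5 + Y$ gives~\eqref{eq:array}.

\subsection{The concavity condition}
\label{ap:concavity}

Let~$D = Y\, d/dY$ and write~$g = \sum_i g_i Y^i$. Wherever~$g > 0$,
\[
  g^2 D^2 \log g = g D^2 g - (Dg)^2
  = \sum_{i < j} (j - i)^2 g_i g_j Y^{i+j} = -Y p(Y),
\]
with
\[
  p = 21003216\, Y^4 - 70515120\, Y^3 + 71570556\, Y^2
  - 20919936\, Y + 4389720.
\]
Each coefficient of~$p / 10^6$ is at least the corresponding
coefficient of
\begin{multline*}
  21 (Y^2 - 1.68 Y + 0.29)^2 + (0.1 Y^2 - 0.5 Y + 2)\\
  = 21 Y^4 - 70.56 Y^3 + 71.5504 Y^2 - 20.9624 Y + 3.7661,
\end{multline*}
and this polynomial is positive everywhere. So~$p(Y) > 0$
for~$Y \geq 0$, and~$D^2 \log g < 0$ for~$Y > Y_0$.

\subsection{The weight of an edge}
\label{ap:sum}

For~$s \in [0.35, 0.65]$ write $1 / (4s(1-s)) = 1 + z$, so
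that~$0 \leq z \leq 9/91 < 1/10$. The numbers~$\xi = 1/(4s^2)$
and~$\eta = 1/(4(1-s)^2)$ have product~$(1 + z)^2$, and
\[
  \begin{split}
    \xi + \eta &= 2 + 6z + 4z^2,\\
    \xi^2 + \eta^2 &= 2 + 20z + 50z^2 + 48z^3 + 16z^4,\\
    \xi^3 + \eta^3 &= 2 + 42z + 210z^2 + 462z^3 + 516z^4 + 288z^5
    + 64z^6.
  \end{split}
\]
Hence~$29768\,(w(s) + w(1-s))$ equals
\[
  2180 - 406z + 15452z^2 - 95094z^3 - 218852z^4 - 148896z^5
  - 33088z^6.
\]
As~$0 \leq z \leq 1/10$, this is at least
\[
  2180 - 406z + 15360z^2 - 120000z^3
  = 2173 + (1 - 10z)(7 - 336z + 12000z^2).
\]
The quadratic factor has negative discriminant,
and~\eqref{eq:sum-four} follows.


\end{document}
```

Typographical correction: in the statement of Lemma 4.2, `\alp_i` should read `\alpha_i`.
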